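# A short proof of the stability of the degree-one harmonic map under the harmonic map flow on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila and Van Steirteghem recently proved that the inverse stereographic projection $W$ is asymptotically stable for the harmonic map flow from $\mathbb R^2$ to $S^2$, under small non-symmetric perturbations decaying like $|x|^{-2d}$, $d>1/2$. We give a short, elementary proof of a stronger statement. Smallness in the unweighted space $H^1\cap W^{1,\infty}$ suffices, the remainder is $O(t^{-1/2})$, and the solution converges to a translate of $W$. The proof combines an $L^2$ estimate, the maximum principle for $|\bar\partial u|$, and the Cauchy–Pompeiu formula.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and write $z=x+iy$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. We study the harmonic map flow

$$u_t=\Delta u+|\nabla u|^2u,\qquad u(\cdot,0)=u_0:\mathbb C\to S^2, \tag{1}$$

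near the least-energy harmonic map $W(z)=\langle z\rangle^{-2}(2z,\,|z|^2-1)$. Put $W_{a,b}(z)=W(az+b)$. If $Q_\omega$ is the rotation by the angle $\omega$ about the vertical axis, then

$$Q_\omega W\Big(\frac{z-\xi}{\lambda}\Big)=W_{a,b}(z),\qquad a=\frac{e^{i\omega}}\lambda,\quad b=-a\xi. \tag{2}$$

### Previous results

In corotational classes of degree at least three, harmonic maps are asymptotically stable in the energy space [6, 8]. In degree one, solutions with energy arbitrarily close to that of $W$ can blow up in finite time [6]; see also [12]. There are also global corotational solutions whose scale tends to $0$ or to $\infty$, depending on the tail of the data [16].

Without symmetry, the best known stability result is the following.

**Theorem A** (Dávila–Van Steirteghem [5, Theorem 1.1]). *Let $d>\frac12$ and*

$$\|Z\|_0=\sup_z\,(\sqrt{t_0}+|z|)^{2d}\big(|Z(z)|+\sqrt{t_0}\,|\nabla Z(z)|\big).$$

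*For all sufficiently large $t_0$ there are $\delta,C,\sigma>0$ with the following property. If $u_0:\mathbb C\to S^2$ and $\|u_0-W\|_0<\delta$, then the solution of (1) is global, and*

$$\|u(t)-U(t)\|_\infty+\|\nabla(u(t)-U(t))\|_2\le \frac{C\|u_0-W\|_0}{(t_0+t)^\sigma},\qquad U(t)=Q_{\omega(t)}W\Big(\frac{\cdot-\xi(t)}{\lambda(t)}\Big).$$

*Here $(\lambda,\omega,\xi)$ equals $(1,0,0)$ at $t=0$ and converges, as $t\to\infty$, to a limit close to $(1,0,0)$.*

The proof in [5] is, to my knowledge, the only one available. It uses the inner–outer gluing method and linear theory of [4], with three inner equations, an outer equation, a non-local correction, and an integro-differential equation for $\lambda e^{i\omega}$.

### What is new

Let $Y=L^2\cap L^\infty$ and $X=H^1\cap W^{1,\infty}$, with norms

$$\|v\|_Y=\|v\|_2+\|v\|_\infty,\qquad \|v\|_X=\|v\|_Y+\|\nabla v\|_Y .$$

**Theorem 1.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $u_0:\mathbb C\to S^2$ satisfy $\varepsilon:=\|u_0-W\|_X\le\varepsilon_0$. Then the solution of (1) is global and $\|u(t)-W\|_X\le C\varepsilon$ for all $t$. There are smooth functions $a,b:[0,\infty)\to\mathbb C$ with $a(0)=1$, $b(0)=0$ and $|a-1|+|b|\le C\varepsilon$ such that*

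$$\|u(t)-W_{a(t),b(t)}\|_\infty+\|\nabla(u(t)-W_{a(t),b(t)})\|_2\le\frac{C\varepsilon}{\sqrt{1+t}}. \tag{3}$$

*As $t\to\infty$, $a(t)\to1$ and $b(t)$ converges.*

**Theorem 1 implies Theorem A.** For $d>\frac12$ and $t_0\ge1$, integrating the weight gives $\varepsilon\le C_d\,t_0^{1/2-d}\|u_0-W\|_0$. Since $t_0(1+t)\ge t_0+t$,

$$\frac{\varepsilon}{\sqrt{1+t}}\le \frac{C_d\|u_0-W\|_0}{(t_0+t)^{\sigma}},\qquad \sigma=\min\{d-\tfrac12,\tfrac12\}.$$

Now define $\lambda,\omega,\xi$ by (2). This gives Theorem A for every $t_0\geq1$, with $\delta$ and $C$ independent of $t_0$. It also identifies two of the limits: $\lambda_\infty=1$ and $\omega_\infty=0$. ∎

### The idea, and its sources

We do not linearize the flow or solve any equation for the parameters. We follow two quantities: the difference $v=u-W$ from the *fixed* map $W$, and a scalar $f$ which measures the failure of $u$ to be holomorphic. Each controls the other.

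* The $L^2$ estimate for $v$ has dissipation $\|f\|_2^2$. Its error is $\|v\|_2^2$ times a weighted supremum of $f$.
* The function $f$ is essentially a subsolution of the heat equation with an absorbing potential. This bounds the weighted supremum by $\|f(t/4)\|_2/(\sqrt t\log t)$.

Because $1/(\sqrt t\log t)$ is square integrable at infinity, these two estimates close by Cauchy–Schwarz. The parameters are chosen afterwards, by making $W_{a,b}$ agree with $u$ at $z=0$ and $z=1$.

Several ingredients have a history. The Cauchy–Riemann defect goes back to Belavin and Polyakov [3], and Topping [15] exploited it for the flow on $S^2$. Its equivariant form underlies [2, 6, 7, 8]. In particular, Bejenaru and Tataru [2] proved stability of $W$, in a topology stronger than the energy, for equivariant Schrödinger maps. Inequality (8) below comes from the known split Bochner formula, used for the flow in [9, 10, 13]. The logarithmic gain from a positive potential in the plane is a classical linear phenomenon [11]. The three-point Cauchy kernel of Section 5 comes from quasiconformal theory [1].

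We use no result from these works. We assume only textbook facts: heat kernel bounds, local existence and smoothing for semilinear heat equations, and the Cauchy–Pompeiu formula.

## 2. Preliminaries

All constants implicit in $\lesssim$ and $\simeq$ are absolute. The unit disc is denoted by $B$.

**The map $W$.** Let $\mu=2\langle z\rangle^{-2}$, so that $\int\mu^2=4\pi$. The vectors $W_x/\mu$, $W_y/\mu$, $W$ are orthonormal, and

$$W_x\times W=W_y,\qquad W_x\times W_y=-\mu^2W,\qquad |W(\zeta)-W(z)|=\frac{2|\zeta-z|}{\langle\zeta\rangle\langle z\rangle}. \tag{4}$$

If $|a-1|+|b|\le\frac12$, then $\langle az+b\rangle\simeq\langle z\rangle$, and so

$$|W_{a,b}(z)-W(z)|\simeq\frac{|(a-1)z+b|}{\langle z\rangle^2}\le\frac{|a-1|+|b|}{\langle z\rangle}. \tag{5}$$

**Local theory.** The function $v=u-W$ solves

$$v_t-\Delta v=F(v):=|\nabla W|^2v+\big(2\nabla W:\nabla v+|\nabla v|^2\big)(W+v).$$

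The map $F:X\to Y$ is Lipschitz on bounded sets, and $F(0)=0$. For $0<t\le1$,

$$\|e^{t\Delta}\|_{X\to X}\le1,\qquad\|e^{t\Delta}\|_{Y\to X}\lesssim t^{-1/2},\qquad\|e^{t\Delta}\|_{L^2\to X}\lesssim t^{-1}. \tag{6}$$

The usual contraction argument for Duhamel's formula (see [14, Ch. 15]) gives a unique maximal solution $v\in C([0,T^*);H^1)$ that is locally bounded in $X$. It satisfies $\limsup_{t\to0}\|v(t)\|_X\le\varepsilon$, and $T^*=\infty$ if $\|v(t)\|_X$ stays bounded. By parabolic smoothing, $v$ is smooth on $(0,T^*)$ with values in every $H^k$. Finally $|u|=1$, because $|u|^2-1$ vanishes initially and solves $(\partial_t-\Delta)(|u|^2-1)=2|\nabla u|^2(|u|^2-1)$.

**Comparison principle.** *Let $0<s<t$, and let $h$ be continuous and bounded above on $\mathbb C\times[s,t]$. Suppose that $h$ is smooth and $(\partial_t-\Delta)h\le0$ on the set $\{h>0\}$. Then $h(t)\le e^{(t-s)\Delta}h_+(s)$.*

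Otherwise, for small $\gamma>0$, the function $h(\tau)-e^{(\tau-s)\Delta}h_+(s)-\gamma(|z|^2+5\tau)$ would have a positive maximum at a time $\tau>s$. At that point $h>0$, so the heat operator applied to this function is at most $-\gamma$. This is impossible at a maximum.

## 3. The Cauchy–Riemann defect

For a map $u$ into $S^2$, let $P$ be the orthogonal projection onto $u^\perp$. Let $JV=V\times u$, which is a rotation by a right angle in $u^\perp$. Define

$$q=u_x+Ju_y,\qquad f=|q|,\qquad j=-u\cdot(u_x\times u_y).$$

By (4), $q=0$ when $u=W$. Hence in general $q=v_x+v_y\times u+W_y\times v$. This formula, and the expansion of $|u_x+Ju_y|^2$, give

$$f\lesssim|v|+|\nabla v|,\qquad f^2=|\nabla u|^2-2j. \tag{7}$$

**Lemma 2.** *For $0<t<T^*$ and every $\Psi\in C_c^\infty(\mathbb C;\mathbb R^3)$,*

$$(\partial_t-\Delta)f\le\tfrac12\big(f^2-|\nabla u|^2\big)f\qquad\text{on }\{f>0\}, \tag{8}$$

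$$\frac d{dt}\|v\|_2^2+2\int(u\cdot W)f^2\le\int\mu|v|^2f, \tag{9}$$

$$\Big|\frac d{dt}\int\Psi\cdot u\Big|\le\int\big(|\Psi|f^2+2|\nabla\Psi|f\big). \tag{10}$$

*Proof.* On vector fields $V\perp u$, use the covariant derivatives $D_\alpha V=P\partial_\alpha V=\partial_\alpha V+(V\cdot u_\alpha)u$, for $\alpha\in\{x,y,t\}$. They commute with $J$ and satisfy $D_\alpha u_\beta=D_\beta u_\alpha$. Moreover,

$$[D_x,D_y]V=(V\cdot u_y)u_x-(V\cdot u_x)u_y=V\times(u_x\times u_y)=-jJV.$$

Put $D_\pm=D_x\pm JD_y$. Equation (1) reads $u_t=D_xu_x+D_yu_y=D_-q$. Therefore

$$D_tq=D_+u_t=D_+D_-q=(D_x^2+D_y^2)q-J[D_x,D_y]q=(D_x^2+D_y^2)q-jq.$$

Taking the scalar product with $q$ gives, on $\{f>0\}$,

$$f(\partial_t-\Delta)f=|\nabla f|^2-|D_xq|^2-|D_yq|^2-jf^2\le-jf^2.$$

By (7), this is (8).

For an $\mathbb R^3$-valued function $\Psi$ we have $D_\alpha(P\Psi)=P\Psi_\alpha-(\Psi\cdot u)u_\alpha$. So if $P\Psi\in H^1$, integration by parts gives

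$$\int\Psi\cdot u_t=-\int D_+(P\Psi)\cdot q=\int(\Psi\cdot u)f^2-\int P(\Psi_x+\Psi_y\times u)\cdot q. \tag{11}$$

This proves (10).

For (9), take $\Psi=W$ in (11), which is allowed because $PW=-Pv\in H^1$. Since $u\cdot u_t=0$, the left side equals $-\frac12\frac d{dt}\|v\|_2^2$. Put $c=u\cdot W=1-\frac12|v|^2$. By (4),

$$\begin{aligned}|P(W_x+W_y\times u)|^2&=2\mu^2-(u\cdot W_x)^2-(u\cdot W_y)^2+2u\cdot(W_x\times W_y)\\&=\mu^2\big(2-(1-c^2)-2c\big)=\big(\tfrac12\mu|v|^2\big)^2.\end{aligned}$$

This proves (9). ∎

## 4. Global existence and decay of the defect

Fix a smooth radial function $H$ such that $H(0)=2$ and $\Delta H$ is a nonzero element of $C_c^\infty(B)$ with values in $[0,1]$. Then $H$ is nondecreasing in $|z|$. Outside $B$ it equals $c_1\log|z|+c_2$ with $c_1>0$. Thus

$$H\simeq\log(2+|z|),\qquad\Delta H\le\tfrac12\mathbf 1_BH. \tag{12}$$

For $0<T<T^*$, set

$$N(T)=\sup_{0\le t\le T}\|v(t)\|_X+\Big(\int_0^T\|f(t)\|_2^2\,dt\Big)^{1/2}.$$

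**Proposition 3.** *If $N=N(T)\le\frac14$, then*

$$\|f(t)\|_2+\sqrt{t-s}\,\|f(t)\|_\infty\lesssim\|f(s)\|_2\qquad(0<s<t\le T), \tag{13}$$

$$\int_0^T\|f(t)/H\|_\infty\,dt\lesssim N, \tag{14}$$

$$N^2\lesssim\varepsilon^2+N^3. \tag{15}$$

*Proof.* On $[0,T]$ we have $\|f\|_\infty\lesssim N$ by (7), and $u\cdot W\ge\frac12$. On $B$ we have $|\nabla u|\ge|\nabla W|-\frac14\ge\sqrt2-\frac14>1$.

**Step 1: proof of (13).** Let $A(t)=\frac12\int_0^t\|f(s)\|_\infty^2\,ds$ and $g=e^{-A}f$. By (8),

$$(\partial_t-\Delta)g\le-\tfrac12\mathbf 1_B\,g\qquad\text{on }\{g>0\}. \tag{16}$$

The comparison principle gives

$$f(t)\le e^{A(t)-A(s)}e^{(t-s)\Delta}f(s). \tag{17}$$

For $t>1$ we have $A(t)-A(t-1)\lesssim1$, so (17) gives $\|f(t)\|_\infty\lesssim\|f(t-1)\|_2$. For $t\le1$ we use $\|f(t)\|_\infty\lesssim N$. Squaring and integrating, we get $A(T)\lesssim N^2\le1$. Hence $g\simeq f$, and (17) implies (13).

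**Step 2: proof of (14).** Fix $t\in[2,T]$, and put

$$M=\|g(t/2)\|_\infty,\qquad R=t^{1/4},\qquad h=g-\frac{M}{H(R)}H.$$

By (12) and (16), $(\partial_t-\Delta)h\le-\frac12\mathbf 1_Bh\le0$ on $\{h>0\}$. Also $h_+(t/2)\le M\mathbf 1_{\{|z|\le R\}}$. The heat kernel at time $t/2$ is at most $1/(2\pi t)$, so comparison on $[t/2,t]$ gives $h(t)\le MR^2/(2t)$. That is,

$$g(z,t)\le M\Big(\frac{H(z)}{H(t^{1/4})}+\frac1{2\sqrt t}\Big)\lesssim\frac{M\,H(z)}{\log t}.$$

By (13), $M\lesssim t^{-1/2}\|f(t/4)\|_2$. Therefore

$$\|f(t)/H\|_\infty\lesssim\frac{\|f(t/4)\|_2}{\sqrt t\,\log t}\qquad(2\le t\le T).$$

Since $\int_2^\infty\frac{dt}{t\log^2t}<\infty$, Cauchy–Schwarz bounds the contribution of these times to (14) by a multiple of $N$. For $t\le2$, use $\|f\|_\infty\lesssim N$.

**Step 3: proof of (15).** The function $\mu H$ is bounded, so (9) gives

$$\frac d{dt}\|v\|_2^2+\|f\|_2^2\lesssim\|f/H\|_\infty\|v\|_2^2.$$

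Integrating and using (14), we obtain

$$\sup_{t\le T}\|v(t)\|_2^2+\int_0^T\|f\|_2^2\,dt\lesssim\varepsilon^2+N^3. \tag{18}$$

It remains to replace $L^2$ by $X$. Let $S=\sup_{t\le T}\|v(t)\|_X\le\frac14$, so that $\|F(v)\|_Y\lesssim S$. Let $0<\tau\le1$. Duhamel's formula on $[\max(0,t-\tau),t]$ and (6) give

$$S\le\varepsilon+C\tau^{-1}\sup_{t\le T}\|v(t)\|_2+C\sqrt\tau\,S.$$

Fix $\tau$ so that $C\sqrt\tau\le\frac12$, and absorb the last term. Together with (18), this proves (15). ∎

The function $N(T)$ is continuous on $(0,T^*)$, and $N(0+)\le\varepsilon$. By (15), there are absolute constants $\eta_0\in(0,\frac14]$ and $C_0\ge1$ such that $N(T)\le\eta_0$ implies $N(T)\le C_0\varepsilon$. If $C_0\varepsilon_0<\eta_0$, then $N$ never reaches $\eta_0$. Hence $T^*=\infty$, and

$$\sup_{t\ge0}\|v(t)\|_X+\Big(\int_0^\infty\|f\|_2^2\,dt\Big)^{1/2}+\int_0^\infty\|f/H\|_\infty\,dt\lesssim\varepsilon. \tag{19}$$

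By (13), we have $t\|f(t)\|_2^2\lesssim\int_0^t\|f(s)\|_2^2\,ds$ and $\|f(t)\|_\infty\lesssim t^{-1/2}\|f(t/2)\|_2$. Using (7) for $t\le1$, we conclude that

$$\|f(t)\|_2\lesssim\frac\varepsilon{\sqrt{1+t}},\qquad\|f(t)\|_\infty\lesssim\frac\varepsilon{1+t}. \tag{20}$$

## 5. The defect controls the distance to a harmonic map

The next lemma does not involve the flow.

**Lemma 4.** *Let $u:\mathbb C\to S^2$ be smooth, with $v=u-W\in H^2$ and $\eta=\|v\|_Y$ smaller than a suitable absolute constant. Define $a,b$ by $W(b)=u(0)$ and $W(a+b)=u(1)$. Then $|a-1|+|b|\lesssim\eta$, and*

$$\|u-W_{a,b}\|_\infty\lesssim R\|f\|_\infty+\frac\eta R\qquad\text{for all }R\ge1. \tag{21}$$

*Moreover, for every $U=W_{a',b'}$ with $a'\ne0$,*

$$\|\nabla(u-U)\|_2^2\le\|f\|_2^2+8\pi\|u-U\|_\infty^2. \tag{22}$$

*Proof.* The bound on $a,b$ holds because $W^{-1}$ is smooth near $W(0)$ and $W(1)$.

**Proof of (21).** Let $m(z)=az+b$ and $\phi=W^{-1}\circ u$, with values in $\mathbb C\cup\{\infty\}$. Define

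$$w=\frac{\phi-m}{1+\bar m\phi},\qquad G=\langle m\rangle^2w.$$

Thus $w(z)$ is the stereographic coordinate of $u(z)$ after a rotation of $S^2$, depending smoothly on $z$, that takes $W_{a,b}(z)$ to the south pole. By (4), $|u-W_{a,b}|=2|w|/\langle w\rangle$. Since $u$ is uniformly close to $W_{a,b}$, the function $w$ is smooth on all of $\mathbb C$. By (5),

$$|w|\simeq|u-W_{a,b}|\lesssim|v|+\eta\langle z\rangle^{-1}\lesssim\eta,\qquad w(0)=w(1)=0. \tag{23}$$

Write $\bar\partial=\frac12(\partial_x+i\partial_y)$. From $\phi=(m+w)/(1-\bar mw)$ we compute

$$\bar\partial\phi=\frac{\bar\partial G+\bar aw^2}{(1-\bar mw)^2},\qquad\langle\phi\rangle^2=\frac{\langle m\rangle^2\langle w\rangle^2}{|1-\bar mw|^2}.$$

By (4), $q=dW_\phi(2\bar\partial\phi)$, so $f=4|\bar\partial\phi|/\langle\phi\rangle^2$. Hence

$$f=\frac{4\,|\bar\partial G+\bar aw^2|}{\langle m\rangle^2\langle w\rangle^2}.$$

This identity also holds where $\phi=\infty$. Indeed, both sides are continuous functions of the variables $(z,w,\nabla w)$, and they agree on the dense set $\bar mw\ne1$. Consequently

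$$|\bar\partial G|\lesssim\langle z\rangle^2f+|w|^2. \tag{24}$$

Now fix $z\notin\{0,1\}$. Let $\rho(\zeta)=\operatorname{dist}(\zeta,\{0,1,z\})$ and

$$K(\zeta)=\frac1{\zeta-z}+\frac{z-1}\zeta-\frac z{\zeta-1}=\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}.$$

Using the first expression for $|\zeta|\le2$ and the second for $|\zeta|\ge2$, we get

$$|K(\zeta)|\lesssim\frac{\langle z\rangle^2}{\langle\zeta\rangle^2\rho(\zeta)}.$$

Let $\chi=\min\{1,(2-\rho/R)_+\}$. The function $\chi G$ is Lipschitz with compact support, so the Cauchy–Pompeiu formula gives

$$G(p)=-\frac1\pi\int\frac{\bar\partial(\chi G)(\zeta)}{\zeta-p}\,d^2\zeta\qquad\text{for }p\in\{0,1,z\}.$$

Since $G(0)=G(1)=0$, it follows that $G(z)=-\frac1\pi\int K\,\bar\partial(\chi G)$. By (24),

$$|w(z)|\lesssim\int_{\rho\le2R}\frac f\rho+\int\frac{|w|^2}{\langle\zeta\rangle^2\rho}+\frac1{R^2}\int_{R\le\rho\le2R}|w|.$$

The first term is $\lesssim R\|f\|_\infty$. The second is $\lesssim\|w\|_\infty^2$, because $\sup_p\int\langle\zeta\rangle^{-2}|\zeta-p|^{-1}d^2\zeta<\infty$. In the third, the region has area $\lesssim R^2$ and lies in $\{|\zeta|\ge R\}$. So (23) and Cauchy–Schwarz bound that term by a multiple of $\eta/R$. Thus

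$$\|w\|_\infty\lesssim R\|f\|_\infty+\|w\|_\infty^2+\eta/R.$$

As $\|w\|_\infty\lesssim\eta$ is small, we can absorb the quadratic term. This proves (21).

**Proof of (22).** First, $\int j=4\pi$, by the homotopy invariance of the degree. Explicitly, for $n=(W+sv)/|W+sv|$ with $0\le s\le1$,

$$\partial_s\det(n,n_x,n_y)=\partial_x\det(n,n_s,n_y)+\partial_y\det(n,n_x,n_s).$$

The two determinants on the right lie in $W^{1,1}(\mathbb C)$, so the right side has integral zero. Hence $\int j=\int\mu^2=4\pi$.

By (7), $\|\nabla u\|_2^2=\|f\|_2^2+8\pi$, while $\|\nabla U\|_2^2=8\pi$. Next, $\Delta U=-|\nabla U|^2U$ and $2U\cdot(u-U)=-|u-U|^2$. We integrate by parts, with no boundary term because $|\nabla U|=O(|z|^{-2})$:

$$\|\nabla(u-U)\|_2^2=\|\nabla u\|_2^2-\|\nabla U\|_2^2+2\int\Delta U\cdot(u-U)=\|f\|_2^2+\int|\nabla U|^2|u-U|^2.$$

This proves (22). ∎

## 6. Proof of Theorem 1

Global existence and the bound $\|u(t)-W\|_X\lesssim\varepsilon$ were proved in Section 4.

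**Choice of parameters.** For $t>0$, let $\tilde a(t),\tilde b(t)$ be the parameters that Lemma 4 assigns to $u(t)$. They are smooth in $t$. Fix a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=0$ near $0$ and $\theta=1$ on $[1,\infty)$, and set

$$a=1+\theta(\tilde a-1),\qquad b=\theta\tilde b.$$

Then $a(0)=1$, $b(0)=0$ and $|a-1|+|b|\lesssim\varepsilon$.

**Decay.** For $t\ge1$, apply (21) with $R=\sqrt{1+t}$ and use (20). This gives

$$\|u(t)-W_{a(t),b(t)}\|_\infty\lesssim\frac{\varepsilon}{\sqrt{1+t}}.$$

For $t\le1$ the same bound follows from (5) and (19). The gradient bound in (3) now follows from (22) and (20) when $t>0$, and from the hypothesis when $t=0$.

**Convergence.** By (10) and (19), the function $\frac d{dt}\int\Psi\cdot u$ is integrable on $(0,\infty)$ for every $\Psi\in C_c^\infty$. So $u(t)$ converges in the sense of distributions as $t\to\infty$. The maps $u(t)$ are uniformly Lipschitz, so the convergence is locally uniform. In particular, their values at $z=0$ and $z=1$ converge. Therefore $(a(t),b(t))$ has a limit $(a_\infty,b_\infty)$.

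By (3), $u(t)\to W_{a_\infty,b_\infty}$ pointwise. Fatou's lemma and (19) then show that $W_{a_\infty,b_\infty}-W\in L^2$. Since $|z|\langle z\rangle^{-2}\notin L^2(\mathbb C)$, (5) forces $a_\infty=1$. ∎
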